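\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Near-Optimal Comparison Lower Bounds\\ for Stable Matching with Incomplete Lists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proposed stable matching can be checked with two comparisons per acceptable pair. Sorting the preference lists and running Gale--Shapley finds one at a further logarithmic cost. This leaves a basic question:
\begin{quote}
\emph{Can a stable matching be found with as few comparisons as it takes to check one, or must the agents essentially sort their lists?}
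\end{quote}
Gonczarowski, Nisan, Ostrovsky, and Rosenbaum [SODA 2015] posed this problem for complete lists. They noted that no lower bound above the cost of checking was known, even for deterministic algorithms.

We answer the question for deterministic algorithms and \textbf{incomplete lists}:
\begin{itemize}
\item With $n$ agents per side and lists of length at most $\ell\le n^{1/\log\log n}$, the worst-case number of comparisons is $\Theta(n\ell\log\ell)$. Sorting is therefore optimal.
\item With $m$ acceptable pairs, $\Omega(m\log m/\log\log m)$ comparisons are necessary. This is within a factor $O(\log\log m)$ of the sorting bound.
\end{itemize}
For complete lists we do not improve the known $\Omega(n^2)$ bound, and that case remains open.

The proof constructs \textbf{nearly evasive networks}. These are token-routing networks in which the output can be certified by a vanishing fraction of the hidden bits, but cannot be computed without reading half of them.
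\end{abstract}

\section{Introduction}

In the stable matching problem, each man and each woman ranks a set of acceptable partners. The goal is a matching in which no man and woman would both rather be with each other. Gale and Shapley~\cite{GS62} showed that such a matching always exists and gave an algorithm to find one. Their algorithm starts from ranked lists. If the agents can only answer questions of the form ``which of these two partners do you prefer?'', then producing the lists is the dominant cost.

We show that, for a wide range of list lengths, no deterministic algorithm can avoid this cost.

\subsection{Query Lower Bounds for Stable Matching}

Knuth~\cite{Knu76} asked whether the quadratic running time of Gale--Shapley can be improved. For $n$ agents per side with complete lists, Ng and Hirschberg~\cite{NH90} proved that $\Omega(n^2)$ rank queries are necessary. Segal~\cite{Seg07} proved an $\Omega(n^2)$ bound on deterministic and nondeterministic communication. Gonczarowski, Nisan, Ostrovsky, and Rosenbaum~\cite{GNOR19} extended it to randomized two-party protocols, and hence to arbitrary Boolean queries to either side.

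These bounds are linear in the number $m$ of acceptable pairs, while sorting uses $O(m\log n)$ comparisons. Chou and Lu~\cite{CL10} obtained $\Omega(n^2\log n)$ for queries that read single bits of the encoded lists, but a comparison is not a query of that kind. Other work studies trial-and-error feedback~\cite{BCZ13,EGK20}, or competitive analysis when the lists of one side are known~\cite{BDE24}.

\subsubsection*{Beyond the Cost of Checking}

There is a reason why the comparison bounds stop at $\Omega(m)$. A matching can be checked with at most $2m$ comparisons, by asking each member of each acceptable pair to compare the other with their current partner. A superlinear bound must therefore exploit the difficulty of \emph{searching}. Open Problem~1.1 of~\cite{GNOR19} asks for the worst-case number of comparisons with complete lists. We study the same question with the list length as a parameter.

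\begin{quote}
\textbf{Motivating question.} \emph{How many comparisons are needed to find a stable matching when each of the $n$ agents on either side has at most $\ell$ acceptable partners? Is the logarithmic overhead of sorting necessary?}
\end{quote}

To our knowledge, no bound of $\omega(n\ell)$ has been published for any $\ell$.

\subsection{Stable Matching and Token Networks}

Mayr and Subramanian~\cite{MS92}, Subramanian~\cite{Sub94}, and Feder~\cite{Fed92} related stable matchings to fixed points of networks of gates without fan-out; see also~\cite{CFL14}. We follow this viewpoint. In our networks each node sends tokens along its outgoing arcs in a prescribed order, as in the stack model of Diaconis and Fulton~\cite{DF91} and in rotor walks~\cite{PDDK96}. What we add is an adversary that hides parts of these orders, and a way of charging comparisons for uncovering them.

\subsection{Our Results}

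Our bounds hold for deterministic algorithms that know the acceptable pairs in advance, have unlimited computation, and may output any stable matching.

\begin{result}[Formalized in Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]\label{res:one}
Finding a stable matching with $n$ agents per side and lists of length at most $\ell$ requires
\[
\Omega\!\left(n\ell\cdot\min\Big\{\log\ell,\ \frac{\log(n/\ell)}{\log\log(n/\ell)}\Big\}\right)
\]
comparisons, whenever $\ell$ and $n/\ell$ exceed an absolute constant. In terms of the number $m$ of acceptable pairs, $\Omega(m\log m/\log\log m)$ comparisons are needed even to decide whether a given woman is matched.
\end{result}

The first bound matches sorting for $\ell\le n^{1/\log\log n}$. It is within a factor $O(\log\log n)$ of sorting for $\ell\le n^{1-\varepsilon}$, for every fixed $\varepsilon>0$. It is superlinear whenever $\omega(1)\le\ell\le o(n)$. It gives no improvement for $\ell=\Theta(n)$, so the complete-list problem of~\cite{GNOR19} is not resolved here. We also prove nothing about randomized algorithms or general Boolean queries.

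Result~\ref{res:one} rests on the following statement about networks. A \emph{coin} is a pair of consecutive arcs whose order is hidden.

\begin{result}[Formalized in Theorem~\ref{thm:evasive}]\label{res:two}
For every $J\ge2$ there is a network of size $J^{O(J)}$ with two exits, whose coins are arranged in chains of length $2^J$, with the following property. Against a suitable adversary, determining the exit taken by a single token requires reading half of all the coins. On each resulting input, the exit is certified by at most one coin per chain.
\end{result}

\section{Overview}

\subsection{Nearly Evasive Networks}

As deferred acceptance runs, each man moves down his list and each woman moves up hers. Cut this movement into $L$ windows, and hide one bit in each window of each group of agents. A bit matters only while its group is partway through that window. An algorithm may hope to find the relevant windows by binary search. It would then halve the relevant part of each list at every step and pay only $O(1)$ comparisons per pair. To obtain a factor of $\log L$, we force it to examine a constant fraction of all windows.

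The main step is the case $L=2$, which we phrase as a game. Each of $N$ sites has a hidden positive pointer and a hidden negative pointer. Positive tokens follow positive pointers, negative tokens follow negative ones, and opposite tokens cancel. A solution may use at most one pointer of each site. Nevertheless, our adversary forces nearly all $2N$ pointers to be read.

The adversary gives each token a private territory and keeps it on an unread pointer there. When a token runs out of room, it is retired together with an opposite token, and the path of each is directed into the origin of the other. Either path alone now cancels both tokens, and the choice between them can be postponed. The two territories can thus be reused by a token of either sign. Each redistribution of territory costs a constant factor in the number of tokens, and it happens only after a constant fraction of the unread pointers of one sign have been read. So $k^{O(1)}$ tokens suffice to bring the unread fraction down to $O(1/k)$.

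We implement the game by a network and substitute this network into itself $J$ times. Each substitution doubles the number of windows. Taking $k=\Theta(J)$ keeps the total loss constant, at a cost of $J^{O(J)}$ in size. This cost is the source of the $\log\log$ factor in Result~\ref{res:one}.

\subsection{Reduction to Stable Matching}

Each chain of coins becomes two groups of $g$ agents, one of men and one of women. The $g^2$ pairs between the groups are spread evenly over the $L$ windows in a secret way. Normally a woman has already outgrown a man when he reaches her. Moving him up by one step in her list diverts the token, and this flips the coin of that window.

Any pair in the window can play this role. Reading a coin therefore requires comparing each of its pairs with something of nearly the same rank. An encoding argument shows that doing this for half of all pairs takes $\Omega(\log L)$ comparisons per pair. All the costly pairs lie within single chains, and there are many chains. This is why the construction needs incomplete lists.

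\section{Preliminaries}

Logarithms are in base $2$, and $[L]=\{1,\dots,L\}$.

\subsection{Stable Matchings and Comparisons}

A \emph{market} is a bipartite graph of acceptable pairs, with a strict order for each agent on its neighbors. An acceptable pair outside a matching \emph{blocks} it if each member is unmatched or prefers the other to their partner. A matching is \emph{stable} if no pair blocks it. A \emph{comparison} asks one agent which of two neighbors it prefers.

\begin{fact}[\cite{GS62,GS85,Rot86}]\label{fact:rural}
Every market has a stable matching, and all its stable matchings match the same set of agents.
\end{fact}

\subsection{Networks and Coins}

\begin{definition}[Networks and states]
A \emph{network} has finitely many \emph{nodes} and \emph{exits}. Each node $v$ has an ordered list of $\deg(v)$ arcs. The head of each arc is an exit or a node other than $v$. Parallel arcs are allowed, and each exit is the head of exactly one arc.

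Given \emph{levels} $x_v\in\{0,\dots,\deg(v)\}$, the first $x_v$ arcs of each node $v$ are \emph{used}. Given integer \emph{supplies} $s_v$, which may be negative, $x$ is a \emph{state} if every node $v$ satisfies
\[
x_v=s_v+\#\{\text{used arcs with head }v\}.
\]
The state \emph{reaches} the exits whose arcs are used. There are $\sum_v s_v$ of them.
\end{definition}

A network is \emph{balanced} if it has a distinguished node, the \emph{entry}, and every other node $v$ has in-degree $\deg(v)$. A \emph{$\sigma$-state} is a state for supply $\sigma$ at the entry and $0$ elsewhere. In a balanced network with $K$ exits, using no arc gives the \emph{empty} $0$-state, and using every arc gives the \emph{full} $K$-state.

\begin{definition}[Coins and chains]
A \emph{coin} consists of two consecutive positions in a list and two heads $y_0,y_1$. Giving it the \emph{value} $b\in\{0,1\}$ puts $y_b$ in the first position and $y_{1-b}$ in the second. Different coins occupy disjoint positions. The \emph{load} of a coin in a state is the number of its positions that are used.

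A \emph{chain} is a sequence of coins. A state is \emph{sorted} on a chain if the loads along it consist of some $2$'s, then at most one $1$, and then $0$'s.
\end{definition}

The arcs used by a coin of load $0$ or $2$ do not depend on its value. So a state that is sorted on every chain depends on at most one value per chain.

\subsection{Two Tools}

Both lemmas are proved in Appendix~\ref{app:tools}. The second is a standard rounding argument in the style of~\cite{BF81,GrS80}.

\begin{lemma}\label{lem:hub}
Let $G$ be a network with $E$ arcs and supplies $s$ summing to $1$. There is a balanced network $G^+$ with the same exits and coins, and with $O(E+\sum_v|s_v|)$ arcs, such that the following holds for all coin values. Every state of $G$ for $s$ yields a $1$-state of $G^+$ that reaches the same exit and has the same loads.
\end{lemma}

\begin{lemma}\label{lem:split}
Let finitely many vectors in $[0,\delta_1]\times[0,\delta_2]$ have sum $V$, and let $r\ge1$ be an integer. The vectors can be partitioned into $r$ groups so that each group's sum is within $2\delta_1$ of $V/r$ in the first coordinate and within $2\delta_2$ in the second.
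\end{lemma}

\section{Construction of Nearly Evasive Networks}

Our adversaries all work in the same setting. Hidden variables are queried online, each exactly once, and a deterministic adversary answers with their values. It declares exactly one query \emph{decisive}. Before answering that query, it is told a bit $b$.

\begin{definition}[Evasiveness]\label{def:evasive}
A \emph{$(d,L)$-network} is a balanced network with exits $0$ and $1$ whose coins are partitioned into $d$ chains of length $L$. It is \emph{$\rho$-evasive} if some adversary for its coins guarantees the following, for every query order and every $b$.
\begin{enumerate}
\item[(i)] The queries up to and including the decisive one cover at least a $\rho$ fraction of the coins.
\item[(ii)] Under the final values, some $1$-state reaches exit $b$ and is sorted on every chain.
\end{enumerate}
\end{definition}

This section proves the following theorem.

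\begin{theorem}\label{thm:evasive}
For every $J\ge2$ there are integers $R=J^{O(1)}$ and $d\le R^J$ and a $\frac12$-evasive $(d,2^J)$-network with at most $Rd2^J$ arcs, in which all in-degrees and out-degrees are at most $R$.
\end{theorem}

\subsection{The Pointer Game}

There are $N$ \emph{sites} and two \emph{terminals} $\tau_0,\tau_1$. Together they are the \emph{targets}. Each site $i$ has a hidden \emph{positive pointer} $p^+(i)$ and a hidden \emph{negative pointer} $p^-(i)$, whose values are targets. Each target $v$ has a public \emph{charge} $c_v$. The charges of the sites lie in $\{-1,0,1\}$ and sum to $0$, while $c_{\tau_0}=1$ and $c_{\tau_1}=0$.

A \emph{solution with outcome $b$} assigns $u_i\in\{-1,0,1\}$ to each site, and $u_{\tau_b}=1$ and $u_{\tau_{1-b}}=0$ to the terminals, so that every target $v$ satisfies
\begin{equation}\label{eq:balance}
u_v=c_v+\#\{\text{sites }i:u_i=1,\ p^+(i)=v\}-\#\{\text{sites }i:u_i=-1,\ p^-(i)=v\}.
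\end{equation}

\begin{lemma}\label{lem:game}
For every integer $k\ge3$ there are $N=k^{O(1)}$, charges, and an adversary for the $2N$ pointers with two properties. At most $3N/k$ pointers are queried after the decisive query, and the final pointers admit a solution with outcome $b$.
\end{lemma}

Set
\[
S=\lceil64\ln k\rceil+1,\qquad F=64^Sk,\qquad N=128kF.
\]
The adversary has $F$ \emph{pairs} of tokens, each with one positive and one negative token. It divides the sites into $2F$ equal \emph{territories}, one per token. Each token starts at a site of its territory, called its \emph{origin}. The charge of an origin is the sign of its token, and the other sites have charge $0$.

The \emph{path} of a token is the sequence of sites it has occupied. Its \emph{current pointer} is the pointer of its own sign at its current site. A pointer is \emph{fixed} once the adversary has chosen its value, which may happen before it is queried.

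To \emph{retire} a pair, the adversary fixes the current pointer of each of the two tokens to the origin of the other. It then merges their territories into one \emph{reserve}. The tokens of the pairs not yet retired are \emph{live}.

\paragraph{Answering a query.} The adversary uses the first rule that applies.
\begin{enumerate}
\item If the pointer is already fixed, return its value.
\item If it is not the current pointer of a live token, fix it to $\tau_0$.
\item If the token's territory contains another site whose pointer of the token's sign is unfixed, fix the queried pointer to that site and move the token there.
\item Otherwise, retire the token's pair.
\end{enumerate}

\paragraph{Stages.} Play is divided into stages. At the start of a stage, let $f$ be the number of live pairs, and let $X$ and $Y$ be the numbers of unfixed positive and negative pointers. If $\min\{X,Y\}\le N/k$, the adversary moves to the endgame below instead of playing the stage.

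Otherwise it answers queries until, during this stage, at least $X/32$ positive pointers or at least $Y/32$ negative pointers have been fixed. It then retires pairs until exactly $f/64$ are live. Finally it adds each reserve, as a whole, to the territory of some live token. The next claim shows that this can be done evenly.

\begin{claim}\label{clm:stages}
At most $S$ stages are played. The adversary can ensure that, at the start of each stage and of the endgame, there are no reserves, and every territory contains between $X/(4f)$ and $X/f$ unfixed positive pointers and between $Y/(4f)$ and $Y/f$ unfixed negative pointers.
\end{claim}

\begin{proof}
A stage multiplies $XY$ by at most $31/32$, and it is played only if $XY>N^2/k^2$. Since $\ln(32/31)\ge1/32$, at most $1+64\ln k\le S$ stages are played. In particular, $f$ is always an integer and $f\ge k$.

The stated bounds hold initially. Suppose they hold at the start of a stage that is played, so that $X,Y>N/k=128F$. Each answer fixes at most one pointer of each sign. Hence the answers of this stage fix at most $X/32+1$ positive and $Y/32+1$ negative pointers.

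Rule~4 exhausts all pointers of one sign in a territory. The territories are disjoint, so the number of times this rule is applied is at most
\[
\frac{X/32+1}{X/(4f)}+\frac{Y/32+1}{Y/(4f)}\le\frac f2.
\]
The adversary can therefore keep $f'=f/64$ pairs.

Let $X'$ be the number of unfixed positive pointers after the further retirements. Then
\[
X'\ge X-X/32-1-f\ge15X/16.
\]
Each surviving territory holds at most $X/f=X/(64f')$ of these pointers, and together they hold at most $X/32$. The reserves therefore hold between $X'-X/32$ and $X'$ in total, and at most $2X/f$ each. The same statements hold for negative pointers.

Use Lemma~\ref{lem:split} to divide the reserves into $2f'$ groups, and add one group to each surviving territory. The error in the first coordinate is at most $4X/f=X/(16f')$. So the number of unfixed positive pointers in a new territory differs from $X'/(2f')$ by at most
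\[
\frac{X}{16f'}+\frac{X}{64f'}=\frac{5X}{64f'}\le\frac{X'}{12f'}.
\]
This number lies between $X'/(4f')$ and $X'/f'$. The calculation for negative pointers is the same.
\end{proof}

\paragraph{The endgame.} The adversary retires all pairs but one. There are two cases.
\begin{itemize}
\item If $Y\le N/k$, it adds all reserves to the positive token's territory and fixes the negative token's current pointer to $\tau_0$. It continues to answer with only the positive token live. When Rule~4 would apply, it instead declares the query decisive and answers $\tau_b$.
\item Otherwise $X\le N/k$. It adds all reserves to the negative token's territory and fixes the positive token's current pointer to $\tau_1$. It continues with only the negative token live. When Rule~4 would apply, it declares the query decisive and answers $\tau_{1-b}$.
\end{itemize}
After the decisive query, all unfixed pointers are set to $\tau_0$. The current pointer of a live token is always unfixed, and hence unqueried. As all pointers are eventually queried, the decisive query does occur.

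\begin{proof}[Proof of Lemma~\ref{lem:game}]
Consider the moment just after the decisive query is answered, in the first case of the endgame. The unqueried pointers are of three kinds.
\begin{itemize}
\item At most $2F\le N/k$ were fixed without being queried, at most one for each token.
\item At most $Y\le N/k$ are unfixed negative pointers.
\item The rest are unfixed positive pointers, all in the negative token's territory. By Claim~\ref{clm:stages} there are at most $X/f\le N/k$ of them.
\end{itemize}
The second case is symmetric. This proves the first property.

We now build the solution. The last two territories, $Z^+$ and $Z^-$, partition the sites. A token moves only within its territory, and territories and reserves are only ever merged. Thus the paths of the last pair lie in $Z^+$ and $Z^-$ respectively. The two paths of a retired pair lie either both in $Z^+$ or both in $Z^-$.

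Paths of the same sign are simple and pairwise disjoint. Indeed, Rule~3 moves a token to a site whose pointer of that sign is unfixed. Such a site could belong to a path of that sign only if a live token stood on it, and the territory contains no other live token.

Call the following paths \emph{active}: both paths of the last pair, the positive path of each retired pair in $Z^+$, and the negative path of each retired pair in $Z^-$. The active paths are pairwise disjoint, because the positive ones lie in $Z^+$ and the negative ones in $Z^-$. Set $u_i=1$ on the active positive paths, $u_i=-1$ on the active negative paths, and $u_i=0$ at all other sites.

Consider the right side of~\eqref{eq:balance} minus its left side. By telescoping, an active positive path contributes $-1$ at its origin and $+1$ at the value of its last pointer. An active negative path makes the opposite contributions. For a retired pair, the one active path thus cancels the charges at both origins. The paths of the last pair cancel their own charges, so~\eqref{eq:balance} holds at every site.

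It remains to check the terminals. In the first case of the endgame, the negative path cancels the charge of $\tau_0$, and the positive path contributes $1$ at $\tau_b$. In the second case, the charge and the positive path put $1$ at each terminal, and the negative path removes it at $\tau_{1-b}$. In both cases the outcome is $b$.
\end{proof}

\subsection{Building Pointers from Coins}

We encode the value of a pointer as a number of coins with value $1$.

\begin{lemma}\label{lem:selector}
For integers $K'\ge K\ge2$ there are two balanced networks, the \emph{selector} and the \emph{reversed selector}, each with exits $0,\dots,K-1$, with $K'$ coins, and with $O(K')$ arcs. If exactly $z<K$ coins have value $1$, then:
\begin{itemize}
\item the selector has a $1$-state that reaches exit $z$;
\item the reversed selector has a $(K-1)$-state that reaches every exit except $z$.
\end{itemize}
In both states every coin has load $1$.
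\end{lemma}

\begin{proof}
Take nodes $P,Q,\gamma_0,\dots,\gamma_{K-1}$, and $K'$ further nodes. Each further node has supply $1$, and its list is one coin with $y_1=P$ and $y_0=Q$. Node $P$ has supply $1$ and list $\gamma_0,\dots,\gamma_{K-1}$. Node $Q$ has supply $K-K'$ and list $\gamma_{K-1},\dots,\gamma_0$. Node $\gamma_j$ has supply $-1$ and one arc, to exit $j$. The supplies sum to $1$.

Give every coin load $1$, give $P$ level $z+1$, and give $Q$ level $K-z$. Then $\gamma_j$ receives a used arc from $P$ if $j\le z$, and one from $Q$ if $j\ge z$. We obtain a state by giving $\gamma_z$ level $1$ and the other $\gamma_j$ level $0$. Lemma~\ref{lem:hub} turns this network into the selector.

For the reversed selector, reverse every list of the selector. Also swap the names $y_0,y_1$ in each coin, so that equal values give mutually reversed lists. Replacing each level $x_v$ by $\deg(v)-x_v$ exchanges used and unused arcs. Since the network is balanced, this turns a $1$-state into a $(K-1)$-state.
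\end{proof}

\begin{lemma}\label{lem:two}
For every integer $k\ge3$ there is a $(1-3/k)$-evasive $(q,2)$-network with $k^{O(1)}$ arcs.
\end{lemma}

\begin{proof}
Take the game of Lemma~\ref{lem:game}. Let $K=N+2$ and $K'=kK$, and number the targets $0,\dots,K-1$.

\emph{The network.} Create a node for each target. For each site $i$, create a reversed selector for $p^-(i)$ and a selector for $p^+(i)$, and identify their exits with the target nodes. The list of site $i$ consists of $K$ arcs to the entry of its reversed selector, followed by $K$ arcs to the entry of its selector. Terminal $\tau_b$ has one arc, to exit $b$.

Give site $i$ supply $c_i+2$, terminal $\tau$ supply $c_\tau-N$, and all other nodes supply $0$. The supplies sum to $1$, so we may apply Lemma~\ref{lem:hub}. For each site and each $j\in[K']$, form a chain from the $j$th coin of its reversed selector and the $j$th coin of its selector, in this order. There are $q=NK'$ chains.

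\emph{The adversary.} For each pointer, answer $0$ to the first $K'-K$ queries to its coins. At the next such query, ask the game adversary for the value $z$ of the pointer. Give value $1$ to exactly $z$ of the remaining $K$ coins. A coin query is decisive if it triggers the decisive pointer query, and the bit $b$ is passed on. The fraction of coins queried by then is at least $(1-\frac3{2k})(1-\frac1k)\ge1-3/k$.

\emph{The state.} Let $u$ be a solution with outcome $b$. Give site $i$ level $K+u_i$, and terminal $\tau$ level $u_\tau$. For the selectors of site $i$, use the following states.
\begin{itemize}
\item If $u_i=-1$, the reversed selector is in the state of Lemma~\ref{lem:selector} and the selector is empty.
\item If $u_i=0$, the reversed selector is full and the selector is empty.
\item If $u_i=1$, the reversed selector is full and the selector is in the state of Lemma~\ref{lem:selector}.
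\end{itemize}
The loads on the chains of site $i$ are $(1,0)$, $(2,0)$, and $(2,1)$ respectively, so they are sorted.

Together, the selectors of site $i$ send one used arc to each target, with one more to $p^+(i)$ if $u_i=1$ and one fewer to $p^-(i)$ if $u_i=-1$. By~\eqref{eq:balance}, target $v$ receives $N+u_v-c_v$ used arcs. Adding its supply gives its level. This is therefore a state, and it reaches exit $b$. Lemma~\ref{lem:hub} turns it into the required $1$-state.
\end{proof}

\subsection{Composition}

Let $G$ be a $(d,L)$-network and $H$ a $(d',L')$-network. To form $G\circ H$, replace each coin of $G$ by a fresh copy of $H$. Both positions of the coin now lead to the entry of the copy, and exits $0$ and $1$ of the copy are identified with the heads $y_0$ and $y_1$. The result is balanced.

For each chain of $G$ and each $j\in[d']$, concatenate the $j$th chains of the copies along it. This makes $G\circ H$ a $(dd',LL')$-network. We compose adversaries in the usual way for decision trees (see, e.g.,~\cite{Tal13}).

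\begin{lemma}\label{lem:compose}
If $G$ is $\rho$-evasive and $H$ is $\rho'$-evasive, then $G\circ H$ is $\rho\rho'$-evasive.
\end{lemma}

\begin{proof}
Run a separate adversary for each copy of $H$. When one of them declares a query decisive, query the corresponding coin of $G$, and give the answer to that copy as its bit. The decisive query of $G\circ H$ is the one that triggers the decisive query of $G$. By then a $\rho$ fraction of the copies have reached their own decisive queries, which proves~(i).

For~(ii), take the sorted $1$-state of $G$ that reaches exit $b$. Put a copy of $H$ in the empty state if its coin has load $0$, and in the full state if its coin has load $2$. If the coin has load $1$ and value $\beta$, use the copy's sorted $1$-state that reaches exit $\beta$. Each copy then sends used arcs to the same heads as the coin it replaces. The result is a $1$-state that reaches exit $b$, and it is sorted on each concatenated chain.
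\end{proof}

\subsection{Putting the Pieces Together}

\begin{proof}[Proof of Theorem~\ref{thm:evasive}]
Let $G_1$ be the network of Lemma~\ref{lem:two} for $k=6J$. It has $R=J^{O(1)}$ arcs and $q\le R$ chains. Define $G_{j+1}=G_1\circ G_j$. By Lemma~\ref{lem:compose}, $G_J$ is a $\rho$-evasive $(q^J,2^J)$-network with $\rho=(1-\frac1{2J})^J\ge\frac12$.

It has $R\sum_{j<J}(2q)^j\le Rq^J2^J$ arcs. Composition does not change the length of any list, so out-degrees are at most $R$. In a balanced network, no node has in-degree larger than its out-degree.
\end{proof}

\section{Reduction From Evasive Networks to Stable Matching}

We now prove the main theorem.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following hold for deterministic comparison algorithms.
\begin{enumerate}
\item[(a)] If $C\le\ell\le n/C$, then finding a stable matching in markets with $n$ agents per side and lists of length at most $\ell$ requires
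\[
\Omega\big(n\ell\cdot\min\{\log\ell,\ \log(n/\ell)/\log\log(n/\ell)\}\big)
\]
comparisons in the worst case.
\item[(b)] If $m\ge C$, then deciding whether a given woman is matched in the stable matchings of a market with at most $m$ acceptable pairs requires $\Omega(m\log m/\log\log m)$ comparisons in the worst case.
\end{enumerate}
\end{theorem}

Sorting all lists takes $O(n\ell\log\ell)$ comparisons, after which Gale--Shapley needs no more. Part~(a) therefore gives the following.

\begin{corollary}\label{cor:main}
For $C\le\ell\le n^{1/\log\log n}$, the deterministic comparison complexity of stable matching with $n$ agents per side and lists of length at most $\ell$ is $\Theta(n\ell\log\ell)$.
\end{corollary}

Fix $J\ge26$ and put $L=2^J$. Let $G$, $R$, and $d$ be as in Theorem~\ref{thm:evasive}, and let $g\ge RL$ be a multiple of $L$.

\subsection{Construction of the Market}

\paragraph{Conveyors.} For each chain, add two nodes $A$ and $B$, called its \emph{conveyors}. Let $y_0,y_1$ be the heads of the $t$th coin of the chain. The first position of this coin now leads to $A$ and the second to $B$. We call these the $t$th \emph{incoming arcs} of $A$ and $B$. The $t$th arc in the list of $A$ leads to $y_0$, and the $t$th arc in the list of $B$ leads to $y_1$. The resulting network $G^\circ$ has no hidden information.

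\paragraph{Agents.} For each arc of $G^\circ$, create a man and a woman, called his \emph{home}. Create a woman $\omega_b$ for each exit $b$. Give the entry one \emph{extra} man. Give each conveyor $g$ extra men and $g$ extra women.

The \emph{queue} of a node consists of its extra women, if any, followed by the homes of the arcs in its list, in order. The \emph{applicants} of a node are its extra men and the men of the arcs entering it. The applicants have a fixed \emph{priority} order. At a node of $G$ this order is arbitrary. At a conveyor, the men of incoming arcs $L,L-1,\dots,1$ come first, in this order, followed by the extra men.

\paragraph{Basic preferences.} An applicant of a node lists his home, if he has one, and then the queue of that node. The man of the arc to exit $b$ lists his home and then $\omega_b$, who lists only him. A woman in the queue of a node lists its applicants by priority, and then the man whose home she is, if there is one.

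\paragraph{Cross pairs.} Fix a chain. Let $\mu_1,\dots,\mu_g$ be the extra men of $A$ in priority order, and let $w_1,\dots,w_g$ be the extra women of $B$ in queue order.

In the list of $w_j$, assign \emph{height} $L+j-h$ to the $h$th applicant of $B$. Higher means better, and all heights $0,\dots,L$ occur. The reason for this numbering is as follows. Among the extra men of $B$ and the men of its first $t$ incoming arcs, the $j$th in priority has height $t$ in the list of $w_j$.

We make all $g^2$ \emph{cross pairs} $(\mu_i,w_j)$ acceptable. Each has a hidden \emph{time} $a\in[L]$, and is either \emph{raised} or not. These determine its two positions.
\begin{itemize}
\item In the list of $\mu_i$, the woman $w_j$ goes between women number $i+a-1$ and $i+a$ of the queue of $A$.
\item In the list of $w_j$, the man $\mu_i$ goes in the gap just below the applicant of height $a-1$ if the pair is not raised. He goes in the gap just below the applicant of height $a$ if it is raised.
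\end{itemize}
Entries in the same gap are ordered by index.

The cross pairs of time $t$ \emph{belong} to the $t$th coin of the chain. The market is \emph{legal} if exactly $g^2/L$ cross pairs belong to each coin and at most one of them is raised. The value of the coin is then the number of its raised pairs.

\paragraph{Size.} All legal markets have the same acceptable pairs. Since $G^\circ$ has at most $(R+2)dL\le3dg$ arcs, there are at most $6dg$ agents per side. Every list has length at most $3g+1\le4g$. So there are at most $24dg^2$ acceptable pairs, of which $dg^2$ are cross pairs.

\subsection{Analysis of the Market}

\begin{lemma}\label{lem:market}
Suppose that, under the coin values of a legal market, $G$ has a $1$-state $x$ that reaches exit $b$ and is sorted on every chain. Then every stable matching matches $\omega_b$ and leaves $\omega_{1-b}$ unmatched.
\end{lemma}

\begin{proof}
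By Fact~\ref{fact:rural}, it suffices to give one such stable matching.

\emph{Used arcs.} In $G^\circ$, declare the first $x_v$ arcs of each node $v$ of $G$ to be used. Consider a chain with exactly $t$ coins of load $2$. There are three cases.
\begin{enumerate}
\item[(1)] No coin has load $1$. Use the first $t$ arcs in the lists of both $A$ and $B$.
\item[(2)] Coin $t+1$ has load $1$ and value $0$. Use the first $t+1$ arcs of $A$ and the first $t$ of $B$.
\item[(3)] Coin $t+1$ has load $1$ and value $1$. Use the first $t$ arcs of $A$ and the first $t+1$ of $B$.
\end{enumerate}
Every node and exit of $G$ then receives as many used arcs as it does in $x$. The used incoming arcs of $B$ are its first $t$. Those of $A$ are its first $t$ in Case~(1), and its first $t+1$ otherwise.

\emph{The matching.} Match the man of each unused arc to his home, and the man of the used exit arc to $\omega_b$. Call an applicant \emph{present} if he is extra or his arc is used. At each node, match the present applicants, in priority order, to an initial segment of the queue.

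There is one exception. In Case~(3), let $(\mu_i,w_j)$ be the raised pair of coin $t+1$. Match this pair, skip $\mu_i$ among the applicants of $A$, and skip $w_j$ in the queue of $B$.

At each node, the women taken in this way are exactly its extra women and the homes of the used arcs in its list. At nodes of $G$ this is the state equation, and at conveyors it follows from the counts above. We have thus defined a matching that covers everyone except $\omega_{1-b}$.

\emph{Basic pairs do not block.} A man at home has his first choice. The home of any other man holds an applicant, whom she prefers to him. A woman who is earlier in a queue than a present applicant's partner holds an applicant of higher priority.

Only two situations in Case~(3) need a separate check. First, the women of the queue of $A$ whom $\mu_i$ prefers to $w_j$ are its first $i+t$. They hold the men of the $t+1$ used incoming arcs and $\mu_1,\dots,\mu_{i-1}$, all of higher priority than $\mu_i$. Second, a present applicant of $B$ who prefers $w_j$ to his partner has height at most $t$ in her list. She ranks $\mu_i$ above height $t$.

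\emph{Cross pairs do not block.} In Case~(1), each $\mu_{i'}$ is matched to woman number $i'+t$ of the queue of $A$. So he prefers only cross pairs of time at most $t$ to his partner. In the other cases he ranks his partner at least as high as woman number $i'+t+1$. So he prefers only cross pairs of time at most $t+1$.

In every case, each $w_{j'}$ ranks her partner at least as high as her applicant of height $t$. She ranks below that applicant all cross pairs of time at most $t$, and all unraised cross pairs of time $t+1$. The only remaining candidate is a raised pair of time $t+1$ in Case~(2) or~(3). In Case~(2) there is none, and in Case~(3) it is matched.
\end{proof}

\subsection{Completing the Reduction: From Coin Queries to Comparisons}

Take $r$ disjoint copies of the construction, each with its own hidden data. Let $D=rdg^2$ be the total number of cross pairs.

\begin{lemma}\label{lem:count}
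Suppose a deterministic algorithm determines, in each copy, whether $\omega_0$ is matched in the stable matchings, and is correct whenever all copies are legal. Then its worst-case number $T$ of comparisons is at least $DJ/16$.
\end{lemma}

\begin{proof}
Fix any assignment of times that gives each coin $g^2/L$ cross pairs. We describe an adversary that decides online which pairs are raised.

\emph{Close comparisons.} In the list of a woman $w_j$, define the height of a cross pair to be its time. Call a comparison \emph{close} if it is asked of such a woman, involves at least one cross pair, and concerns two entries whose heights differ by at most $1$.

Raised or not, a cross pair of time $a$ lies below the applicant of height $a$ and above all applicants of height at most $a-2$. The men's lists do not depend on raising at all. Hence the answer to a comparison that is not close is determined by the times.

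\emph{The adversary.} Run the adversary of Definition~\ref{def:evasive} for each copy, with bit $b=0$. A cross pair is \emph{touched} when it first takes part in a close comparison. If two pairs are touched at once, handle them one after the other.

If the pair is not the last untouched pair of its coin, declare it unraised. If it is the last, query the coin, and raise the pair exactly when the answer is $1$. Then answer the comparison according to these decisions.

No answer depends on whether an untouched pair is raised, and every unqueried coin has an untouched pair. So any choice of values for the unqueried coins is realized by a legal market consistent with all answers so far. In particular, the algorithm halts within $T$ comparisons.

When it halts, every copy has reached its decisive query. Otherwise we could feed the remaining coins of some copy to its adversary, with either $b=0$ or $b=1$. By Definition~\ref{def:evasive} and Lemma~\ref{lem:market}, this gives two consistent legal markets that disagree on whether that copy's $\omega_0$ is matched. Thus at least half of the coins have been queried, and at least $D/2$ cross pairs have been touched.

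\emph{Encoding the times.} Form a graph whose vertices are the cross pairs and one further vertex $*$. A close comparison between two cross pairs gives an edge between them. A close comparison between a cross pair and an applicant gives an edge from the pair to $*$. At least $D/2$ cross pairs are not isolated, so a spanning forest has at least $D/4$ edges. At most $3D/4$ of its trees do not contain $*$.

The assignment of times can be recovered from four pieces of data.
\begin{itemize}
\item The answers to the comparisons: at most $2^T$ possibilities. These determine the comparisons themselves, as the algorithm is deterministic.
\item The set of comparisons that form the forest: at most $2^T$ possibilities.
\item The height difference along each forest edge: at most $3^D$ possibilities.
\item The time of the first pair, in a fixed order, in each tree without $*$: at most $L^{3D/4}$ possibilities.
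\end{itemize}
Indeed, the heights of applicants are public, so times can be propagated along every tree.

For one chain, the number of assignments of times is
\[
\frac{(g^2)!}{((g^2/L)!)^L}\ \ge\ \frac{(g^2/3)^{g^2}}{(g^2/L)^{g^2}}\ =\ (L/3)^{g^2}.
\]
Over all chains and copies we obtain $4^T\,3^D\,L^{3D/4}\ge(L/3)^D$. Therefore $2T\ge D(J/4-\log9)\ge DJ/8$, where the last step uses $J\ge26$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For~(a), let
\[
J=\big\lfloor\kappa\cdot\min\{\log\ell,\ \log(n/\ell)/\log\log(n/\ell)\}\big\rfloor
\]
for a small absolute constant $\kappa>0$. Recall that $R=J^{O(1)}$ and $d\le R^J$. Choosing first $\kappa$ small and then $C$ large ensures that $J\ge26$, $RL\le\ell/8$, and $d\le n/(2\ell)$.

Let $g$ be the largest multiple of $L$ that is at most $\ell/4$. Then $g\ge\ell/8\ge RL$ and $6dg\le n$. Take $r=\lfloor n/(6dg)\rfloor$ copies, and add agents with empty lists until each side has $n$. All lists have length at most $\ell$, and
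\[
D=rdg^2\ge ng/12\ge n\ell/96.
\]
A stable matching reveals whether $\omega_0$ is matched in each copy. By Lemma~\ref{lem:count}, finding one takes $\Omega(n\ell J)$ comparisons.

For~(b), let $J=\lfloor\kappa\log m/\log\log m\rfloor$, with $\kappa$ small enough that $24d(RL)^2\le m$ for all large $m$. Let $g$ be the largest multiple of $L$ with $24dg^2\le m$, and take one copy. Then $g\ge RL$, the market has at most $m$ acceptable pairs, and $D=dg^2\ge m/96$. Lemma~\ref{lem:count} gives the bound $\Omega(mJ)$.
\end{proof}

\appendix
\section{Proofs of Lemmas~\ref{lem:hub} and~\ref{lem:split}}\label{app:tools}

\begin{proof}[Proof of Lemma~\ref{lem:hub}]
Write $\mathrm{in}(v)$ for the in-degree of $v$ in $G$, which does not depend on the coin values. Put
\[
\alpha_v=\max\{0,-s_v\},\qquad \beta_v=\max\{0,\ \mathrm{in}(v)+s_v-\deg(v)\}.
\]
Add a new node, the \emph{hub}, and make it the entry. Add $\alpha_v$ arcs to the hub at the start of the list of $v$, and $\beta_v$ arcs to the hub at its end. The list of the hub has two parts. The first contains $s_v+\alpha_v$ arcs to each old node $v$. The second contains $\deg(v)+\beta_v-\mathrm{in}(v)-s_v$ arcs to each old node $v$. These numbers are nonnegative.

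Each old node now has in-degree and out-degree $\alpha_v+\deg(v)+\beta_v$, so the new network is balanced. The number of new arcs is $O(E+\sum_v|s_v|)$.

Let $x$ be a state of $G$ for $s$. Give each old node level $x_v+\alpha_v$, and let the hub use exactly the first part of its list. The same old arcs are used as before. Node $v$ receives $(x_v-s_v)+(s_v+\alpha_v)$ used arcs, which equals its level. The hub receives $\sum_v\alpha_v$ used arcs and has level $\sum_v(s_v+\alpha_v)=1+\sum_v\alpha_v$. This is a $1$-state with the same loads and the same exit.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Let the vectors be $v_1,\dots,v_p$. We construct $\lambda^0,\dots,\lambda^r\in[0,1]^p$ with $\sum_i\lambda^j_iv_i=jV/r$, such that each $\lambda^j$ has at most two fractional coordinates, and with nested sets $I_0\subseteq\dots\subseteq I_r$, where $I_j=\{i:\lambda^j_i=1\}$.

Let $\lambda^0$ be the zero vector and $\lambda^r$ the all-ones vector. For $0<j<r$, consider the polytope of all $\lambda\in[0,1]^p$ that equal $1$ on $I_{j-1}$ and satisfy $\sum_i\lambda_iv_i=jV/r$. It is nonempty, since it contains a convex combination of $\lambda^{j-1}$ and the all-ones vector. It is cut out of a face of the cube by two equations, so each vertex has at most two fractional coordinates. Let $\lambda^j$ be a vertex.

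The sum of the vectors indexed by $I_j$ lies coordinatewise between $jV/r-2(\delta_1,\delta_2)$ and $jV/r$. Hence the groups $I_j\setminus I_{j-1}$, for $j\in[r]$, satisfy the lemma.
\end{proof}

\end{document}
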